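# Imaging the Bond in a Layered Waveguide from One Transmitted Wave, without Knowledge of the Incident Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider long strain waves in a softly bonded bi-layer, using the leading-order model that consists of Ostrovsky equations in bonded sections and Korteweg–de Vries equations in delaminated ones. A single delamination has previously been located by comparing two phase shifts with curves computed for a known incident pulse. We prove that one transmitted wave determines both the entire bonding profile and the incident wave. The incident wave may have any non-zero amplitude, and the profile may contain partial debonding and any number of delaminations.

The reconstruction of delaminations is explicit. A Bessel transform of the transmitted displacement has one jump for each delamination, whose height is the length and whose location gives the position. We also prove stability for general profiles, Lipschitz stability for the ends of finitely many delaminations, and error bounds for noisy records of finite duration. In the linearised model the positions cannot be recovered at all.

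## I. INTRODUCTION

Long longitudinal waves in elastic bars are modelled by Boussinesq-type equations, and strain solitary waves have been observed in layered polymer bars with delamination [1]. Such waves are sensitive to the state of the bond. If the bond is perfect, a soliton breaks up on entering a delaminated section [2]. If it is soft, the layers obey coupled regularised Boussinesq (cRB) equations [3]. Delamination then alters a radiating solitary wave when the materials are similar [4], and an Ostrovsky wave packet when one layer acts as a substrate [5]. These effects have been used to estimate the length of a delamination [4–6].

The closest earlier work is that of Tamber, Chappell and Tranter [7], who estimated the position as well, for dissimilar layers. They computed 'fans' of phase shift against delamination length and intersected two of them, taken from the two layers or from the two directions of propagation. Their procedure is numerical, treats one delamination and needs a known incident pulse. As they point out, it may return several candidates.

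Related nonlinear techniques use higher harmonics recorded by a network of transducers [8], the quasistatic component of ultrasound [9], or eigenvalue shifts of a family of known nonlinear Schrödinger pulses [10]. Recent work on the Ostrovsky model for bars concerns the forward problem [11]. We are not aware of a published result that recovers the bond in this model with a stability estimate, or from an unknown incident wave.

Here we use the whole signal recorded at the exit of one layer, and prove the following.

1. The number, lengths and positions of the delaminations are given by explicit formulae, with no forward simulation or reference sample (Theorem 1).
2. An arbitrary bounded bonding profile and the unknown incident wave are both uniquely determined (Theorem 2).
3. The recovery is stable, at a Lipschitz rate for the ends of finitely many delaminations (Theorem 3), and tolerates noise and truncation of the record (Corollary 1).

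Several ingredients come from earlier work. The long tail by which a wave adjusts to a zero-mass constraint was studied in [12, 13], and our Bessel kernel is the classical Riemann function of $u_{\xi X}=u$. The weighted energy estimates follow Kato [14]; for the constant-coefficient Ostrovsky equation see [15, 16]. Passing from a Laplace transform to a causal integral equation is in the spirit of Simon's approach to inverse spectral theory [17].

Section II sets out the model. Section III derives an exact identity for the transmitted wave, and Section IV applies it to the inverse problem. Section V discusses the limits of the results.

## II. PROBLEM FORMULATION

Let $\xi=x-t$ and $X=\epsilon x$, where $\epsilon$ is the small amplitude parameter. At leading order, the right-propagating strain $f$ in the upper layer obeys an Ostrovsky equation in bonded sections and a Korteweg–de Vries (KdV) equation in delaminated ones. It is fully transmitted at each interface [7, Eqs. (III.12), (III.22), (III.28)]. These statements combine into

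$$
f_X-6ff_\xi+f_{\xi\xi\xi}=\delta(X)\,u,\qquad u_\xi=f,\qquad \xi\in\mathbb R,\quad 0\le X\le L, \tag{II.1}
$$

where $u$ is the displacement and the length $L$ is known. The equation for the lower layer takes the same form after rescaling, so the results apply to either layer.

A *profile* is a measurable function with $0\le\delta\le M$. A *delamination* is a maximal interval on which $\delta=0$ almost everywhere. A profile is *sharp* if it takes only the values $0$ and $\delta_0>0$ and has finitely many interfaces. The bars in [7] have sharp profiles with one delamination. Other values of $\delta$ represent a weakened bond.

The incident and transmitted waves are

$$
I=f(\cdot,0),\quad V=u(\cdot,0),\qquad T=f(\cdot,L),\quad U=u(\cdot,L).
$$

Thus $T$ is the record of a sensor at the exit, with large positive $\xi$ corresponding to early times, and $U(\xi)=-\int_\xi^\infty T$.

We write $\|\cdot\|$ for the norm in $L^2(\mathbb R)$. A real incident wave $I=V'$ is *admissible* if, for some $a,M>0$,

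$$
\|V\|_{H^3}+\||\xi|^{1/2}I\|+\|e^{a\xi}I\|\le M,\qquad E:=\|I\|^2\ge 1/M. \tag{II.2}
$$

Every non-zero, smooth, exponentially localised pulse of zero mass qualifies. No smallness is assumed. The pulse of [7, Eq. (IV.1)], taken on the whole line, is admissible. It is also even, so that $V$ is odd and

$$
V\in L^1(\mathbb R),\qquad \int V\,d\xi=0. \tag{II.3}
$$

We assume (II.3) only where stated.

A solution of (II.1) means a distributional solution with $u\in L^\infty(0,L;H^3)$. Constants $C$ depend only on $a$, $M$, $L$ and on the parameters $b,\delta_0,\ell,\theta$ where these appear. For $0<b\le a$ we put $\|g\|_b=\|(1+e^{b\xi})g\|$.

The profile enters through the amount of bond that remains ahead of the wave, and through the distribution function of that quantity:

$$
B(X)=\int_X^L\delta(X')\,dX',\qquad \tau(r)=\big|\{X\in[0,L]:B(X)\le r\}\big|. \tag{II.4}
$$

If the nonlinear term is removed from (II.1), the Fourier transforms satisfy

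$$
\hat T(k)=\exp\big(ik^3L-iB(0)/k\big)\,\hat I(k).
$$

Linear transmission therefore depends only on the total $B(0)$. All information about position comes from the nonlinearity.

## III. THE TRANSMITTED WAVE

### A. Existence and bounds

**Lemma 1.** *For every profile and every admissible $I$, equation (II.1) has a unique solution. For all $X\in[0,L]$ it satisfies $\|f\|^2=E$ and*

$$
\|u\|_{H^3}+\||\xi|^{1/2}f\|+\|e^{a\xi}f\|+\|e^{a\xi}u\|\le C. \tag{III.1}
$$

*Proof.* Let $\Pi_n$ be the Fourier projection onto $|k|>1/n$. Mollify $V$, and replace $u$ on the right of (II.1) by $v=\Pi_n\partial_\xi^{-1}f$. The operator $\Pi_n\partial_\xi^{-1}$ is bounded and skew-adjoint on each $H^s$, so it drops out of the $H^s$ energy identities. The standard energy method for KdV [14, 18] then gives a solution in every $H^s$, which continues while $\|f\|_{H^2}$ is bounded.

By Duhamel's formula, $f=u_\xi$ with $u$ in every $H^s$. Moreover $v=\Pi_nu$ and

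$$
u_X+u_{\xi\xi\xi}=3f^2+\delta\,\Pi_n\partial_\xi^{-1}u .
$$

The norm $\|f\|$ is conserved, and

$$
\frac{d}{dX}\|u\|^2=6\int uf^2\le 6\|f\|^{5/2}\|u\|^{1/2}.
$$

Hence $u$ and $v$ are bounded in $H^1$. The KdV invariants

$$
K_1=\int\big(\tfrac12f_\xi^2+f^3\big),\qquad K_2=\int\big(\tfrac12f_{\xi\xi}^2+5ff_\xi^2+\tfrac52f^4\big)
$$

evolve according to

$$
K_1'=3\delta\int f^2v,\qquad K_2'=\delta\int\big(5vf_\xi^2+10ff_\xi v_\xi+10f^3v\big).
$$

Since $|\int f^3|\le C\|f_\xi\|^{1/2}$, the first relation bounds $\|f_\xi\|$. The second then bounds $\|f_{\xi\xi}\|$.

These bounds are uniform in $n$, and they bound $f_X$ in $H^{-1}$. Along a subsequence, $f$ converges locally uniformly, while $u$ and $\Pi_nu$ converge weakly to a common limit. This yields a solution with $\|u\|_{H^3}\le C$. Uniqueness follows from (III.5) below with $\lambda=0$, whose derivation uses only the $H^3$ bounds.

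For a smooth weight $\phi(\xi)$ that is bounded together with its derivatives, the regularity obtained justifies the identity

$$
\frac{d}{dX}\int\phi f^2=\int\Big[\phi'''f^2-\phi'\big(3f_\xi^2+4f^3+\delta u^2\big)\Big]. \tag{III.2}
$$

Taking $\phi=1$ gives $\|f\|^2=E$. Next take $\phi=w/(1+sw)$ with $0<s\le1$.

For $w=e^{2a\xi}$ we have $0\le\phi'\le C\phi$ and $|\phi'''|\le C\phi$. Since $\delta\ge0$ and $f$ is bounded, the right side of (III.2) is at most $C\int\phi f^2$, and Gronwall's inequality applies. For $w=(1+\xi^2)^{1/2}$, both $\phi'$ and $\phi'''$ are bounded uniformly in $s$, so the right side is at most $C$. Letting $s\to0$ gives the two weighted bounds on $f$.

Finally, $u=-\int_\xi^\infty f$, so Young's inequality gives $\|e^{a\xi}u\|\le a^{-1}\|e^{a\xi}f\|$. ∎

### B. Comparing two bars

From now on, subscripts $1$ and $2$ refer to two profiles, each with its own admissible incident wave.

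**Lemma 2.** *For $0\le X\le L$,*

$$
\|f_1(X)-f_2(X)\|\le C\Big(\|T_1-T_2\|+|B_1(X)-B_2(X)|+\int_X^L|B_1-B_2|\Big). \tag{III.3}
$$

*In the opposite direction,*

$$
\|T_1-T_2\|\le C\big(\|I_1-I_2\|+\|\delta_1-\delta_2\|_{L^1}\big). \tag{III.4}
$$

*Proof.* Let $G(\lambda)=\exp(\lambda\partial_\xi^{-1})$ be the unitary Fourier multiplier $e^{-i\lambda/k}$. It satisfies

$$
\|(G(\lambda)-1)g_\xi\|_{H^s}\le|\lambda|\,\|g\|_{H^s}.
$$

Choose $\lambda(X)$ with $\lambda'=\delta_1-\delta_2$, and set $w=G(\lambda)f_2$. Then $\|w\|_{H^2}\le C$, $\|w-f_2\|_{H^1}\le C|\lambda|$ and

$$
w_X+w_{\xi\xi\xi}=\delta_1\partial_\xi^{-1}w+3G(\lambda)(f_2^2)_\xi .
$$

The difference $z=f_1-w$ therefore obeys

$$
z_X+z_{\xi\xi\xi}=\delta_1\partial_\xi^{-1}z+3\big((f_1+w)z\big)_\xi+3e,
$$

where

$$
e=(w^2-f_2^2)_\xi+(1-G(\lambda))(f_2^2)_\xi,\qquad \|e\|\le C|\lambda|.
$$

Multiply by $z$ and integrate. The term containing $\delta_1$ vanishes because $\partial_\xi^{-1}z\in H^1$. Hence

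$$
\Big|\frac{d}{dX}\|z\|^2\Big|=\Big|3\int(f_1+w)_\xi z^2+6\int ez\Big|\le C\big(\|z\|^2+|\lambda|\,\|z\|\big). \tag{III.5}
$$

For (III.3), take $\lambda=B_2-B_1$, so that $z(L)=T_1-T_2$, and apply Gronwall's inequality backwards from $L$. For (III.4), take $\lambda(0)=0$ and apply it forwards. In both cases use $\|f_1-f_2\|\le\|z\|+C|\lambda|$. ∎

### C. A Bessel transform

Define

$$
\mathcal J(z)=\sum_{n\ge0}\frac{z^n}{(n!)^2},\qquad \mathcal Hg(r)=\int_{\mathbb R}g(\xi)\,\mathcal J(\xi r)\,d\xi\quad(r>0).
$$

For $z\le0$ we have $\mathcal J(z)=J_0(2\sqrt{-z})$, so $|\mathcal J|\le1$ and $|\mathcal J'|\le1$. For $\xi,r\ge0$ and any $b>0$, the series gives

$$
0\le\mathcal J'(\xi r)\le\mathcal J(\xi r)\le e^{2\sqrt{\xi r}}\le e^{b\xi/2+2r/b}. \tag{III.6}
$$

The part of $\mathcal H$ coming from $\xi<0$ becomes the Hankel transform of order zero under $\xi=-y^2/2$, $r=s^2/2$. It is therefore unitary from $L^2(-\infty,0)$ to $L^2(0,\infty)$ [19], and we interpret it in that sense. By (III.6), the part coming from $\xi>0$ is at most $Ce^{2r/b}\|g\|_b$. Consequently

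$$
\|\mathcal Hg\|_{L^2(0,ML)}\le C\|g\|_b. \tag{III.7}
$$

Write $\tilde g(p)=\int e^{p\xi}g\,d\xi$. If $\|g\|_a<\infty$ and $0<p<a/2$, then

$$
\int_0^\infty e^{-r/p}\,\mathcal Hg(r)\,dr=p\,\tilde g(p). \tag{III.8}
$$

For compactly supported $g$ this follows by integrating the series term by term. The general case follows by density, using the bounds above.

### D. The transmission identity

The quantity from which we recover the bond is

$$
\Phi(r)=\frac{\mathcal HU(r)}{3\|T\|^2}. \tag{III.9}
$$

It involves only the record at the exit. We write $s_+=\max(s,0)$.

**Proposition 1.** *For almost every $r>0$,*

$$
\Phi(r)=\tau(r)+\int_0^L\kappa\big((r-B(X))_+,X\big)\,dX+\Psi\big(r-B(0)\big). \tag{III.10}
$$

*The function $\Psi$ vanishes for negative arguments, and it is continuous on $\mathbb R$ if (II.3) holds. The kernel $\kappa(r,X)$ is Lipschitz in $r$ on bounded intervals, uniformly in $X$. For $0\le r\le ML$,*

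$$
\kappa(0,X)=0,\qquad|\partial_r\kappa|\le C,\qquad|\kappa_1(r,X)-\kappa_2(r,X)|\le C\|f_1(X)-f_2(X)\|. \tag{III.11}
$$

*Proof.* Let $0<p<a/2$. By Lemma 1, the products of $e^{p\xi}$ with $u$, $f$ and $f^2$ are integrable, uniformly in $X$. We may therefore test (II.1) against $e^{p\xi}$, after inserting and removing a cut-off. Since $\tilde f=-p\tilde u$, the result is

$$
\tilde u_X=\Big(p^3-\frac{\delta}{p}\Big)\tilde u+3\,\widetilde{f^2}.
$$

Solving this linear equation gives

$$
p\tilde U=e^{Lp^3-B(0)/p}\,p\tilde V+3\int_0^Le^{(L-X)p^3-B(X)/p}\,p\,\widetilde{f^2}(p,X)\,dX. \tag{III.12}
$$

We read (III.12) as an equality of Laplace transforms in the variable $1/p$. Multiplication by $e^{-B/p}$ is a shift by $B$. Multiplication by $e^{yp^3}$ is the operator

$$
Q_yh(r)=h(r)+\int_0^rq_y(r-s)h(s)\,ds,\qquad q_y(r)=\sum_{m\ge1}\frac{y^mr^{3m-1}}{m!\,(3m-1)!},
$$

because $\int_0^\infty e^{-r/p}q_y\,dr=e^{yp^3}-1$. For $r\ge0$ set

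$$
\kappa(r,X)=\frac1E\,Q_{L-X}\mathcal H[f^2(X)](r)-1,\qquad \Psi(r)=\frac1{3E}\,Q_L\mathcal HV(r).
$$

Conservation of $\|f\|$ gives $\mathcal H[f^2(X)](0)=E=\|T\|^2$ for every $X$, and so $\kappa(0,X)=0$. By (III.8) and uniqueness of the Laplace transform,

$$
\Phi(r)=\int_{\{B(X)\le r\}}\big[1+\kappa(r-B(X),X)\big]\,dX+\Psi(r-B(0)).
$$

This is (III.10).

For $r$ in a bounded interval, (III.1) and (III.6) give

$$
|\partial_r\mathcal H[f^2]|\le\int|\xi|f^2\,|\mathcal J'(\xi r)|\,d\xi\le\text{const},
$$

$$
|\mathcal H[f_1^2-f_2^2]|\le\|f_1-f_2\|\,\|(f_1+f_2)\mathcal J(\xi r)\|\le\text{const}\cdot\|f_1-f_2\|.
$$

The kernels $q_y$, $0\le y\le L$, are uniformly bounded on such an interval, so $Q_y$ preserves both estimates. Together with $E_j\ge1/M$ and $|E_1-E_2|\le C\|f_1-f_2\|$, they prove the claims about $\kappa$.

Under (II.3), dominated convergence shows that $\mathcal HV$ is continuous with $\mathcal HV(0)=\int V=0$. Hence $\Psi$ is continuous on $\mathbb R$. ∎

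Two features of (III.10) drive what follows. The coefficient of $\tau$ is fixed by a conserved quantity, whatever the shape of the wave. Also, the term $\Psi$ that contains the incident wave explicitly is absent for $r<B(0)$.

## IV. DETECTION RESULTS

We identify $\Phi$ with the right side of (III.10), and extend it by zero to $r<0$.

### A. Finite and semi-infinite delaminations

**Theorem 1.** *For any profile and any admissible incident wave, $\Phi-\tau$ is Lipschitz on $r<B(0)$. In this range $\Phi$ jumps exactly at the values that $B$ takes on delaminations, and each jump equals the length of the delamination. Under (II.3), this description of the jumps holds for all $r$.*

*In particular, let the profile be sharp, and let these jumps have heights $D_1,D_2,\dots$ at $r_1<r_2<\cdots$. Then the $j$-th delamination, counted from the exit, is*

$$
(Z_j-D_j,\;Z_j),\qquad Z_j=L-\frac{r_j}{\delta_0}-\sum_{i<j}D_i. \tag{IV.1}
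$$

*Proof.* The integral in (III.10) is continuous in $r$, and is Lipschitz for $r\le ML$. The term $\Psi$ vanishes for $r<B(0)$ and is continuous under (II.3). Thus $\Phi$ has the same jumps as $\tau$.

The jump of $\tau$ at $r$ is the length of the interval $\{B=r\}$. This is positive exactly when the interval is a delamination. For a sharp profile, the stretch from $Z_j$ to the exit consists of bonded length $r_j/\delta_0$ and delaminated length $\sum_{i<j}D_i$, which gives (IV.1). ∎

For the finite delamination and the pulse of [7], $\Phi$ has exactly one jump $D_1$, and the delamination begins at $X=L-r_1/\delta_0-D_1$. The semi-infinite case corresponds to $r_1=0$.

The procedure needs little prior information. If the entrance is bonded, (II.3) is unnecessary: $B(0)$ is the first $r$ at which $r/\delta_0+\sum_{r_j<r}D_j$ reaches $L$, and we stop there. If the exit is bonded, (III.11) gives $\Phi(r)=r/\delta_0+O(r^2)$, so $\delta_0$ can also be read from the record.

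By (III.6), any half-line $\xi>\xi_0$ contributes a smooth function of $r>0$ to $\mathcal HU$. The jumps at $r>0$ are thus carried entirely by the trailing tail of the packet. Informally, the relation $u_X+u_{\xi\xi\xi}=3f^2$ makes $\int u\,d\xi$ grow at the constant rate $3E$ within a delamination. The remaining bond disperses this excess into a tail, whose oscillations record how much bond was crossed.

### B. Characterising a general bond

For general profiles the continuous part of $\Phi$ must also be used. Put $\rho=\min(B_1(0),B_2(0))$, and for $0\le r\le\rho$ define

$$
d(r)=\int_0^r|\tau_1-\tau_2|\,ds=\int_0^L\Delta_r(X)\,dX,\qquad \Delta_r=|\min(B_1,r)-\min(B_2,r)|. \tag{IV.2}
$$

The two integrals agree by Fubini's theorem, since the sets $\{B_j\le s\}$ are intervals ending at $L$ and are therefore nested.

**Lemma 3.** *For $0<r<\rho$,*

$$
\big|(\Phi_1-\Phi_2)(r)-(\tau_1-\tau_2)(r)\big|\le C\big(\|T_1-T_2\|+d(r)\big). \tag{IV.3}
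$$

*Consequently*

$$
d(\rho)\le C\big(\|\Phi_1-\Phi_2\|_{L^1(0,\rho)}+\|T_1-T_2\|\big). \tag{IV.4}
$$

*Proof.* Both $\Psi$ terms vanish for $r<\rho$. Let $s_j=(r-B_j(X))_+$ and $s=\min(s_1,s_2)$, so that $|s_1-s_2|=\Delta_r(X)$. By (III.11),

$$
|\kappa_1(s_1,X)-\kappa_2(s_2,X)|\le C\Delta_r(X)+|\kappa_1(s,X)-\kappa_2(s,X)|.
$$

If $s=0$, the last term vanishes. If $s>0$, then $B_1$ and $B_2$ are below $r$ throughout $[X,L]$, so $|B_1-B_2|=\Delta_r$ there. By (III.11) and (III.3), the last term is then at most

$$
C\big(\|T_1-T_2\|+\Delta_r(X)+d(r)\big).
$$

Integrating over $X$ proves (IV.3). It follows that $d'\le|\Phi_1-\Phi_2|+C\|T_1-T_2\|+Cd$ almost everywhere, and Gronwall's inequality gives (IV.4). ∎

**Theorem 2.** *Consider two profiles with admissible incident waves, possibly different. Suppose that either neither profile has a delamination touching $X=0$, or both incident waves satisfy (II.3). If $T_1=T_2$, then $\delta_1=\delta_2$ almost everywhere and $I_1=I_2$.*

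*Proof.* Equality of the records gives $\Phi_1=\Phi_2$, so $d(\rho)=0$ by (IV.4). Label the bars so that $\rho=B_1(0)$. Then (IV.2) gives $B_1=\min(B_2,\rho)$.

Suppose that $B_2(0)>\rho$. Then $\{B_1=\rho\}=[0,X_0]$ with $X_0>0$, which the first hypothesis excludes. Under the second hypothesis, Theorem 1 shows that $\Phi_1$ jumps by $X_0$ at $\rho$. The jump of $\Phi_2$ there is the length of $\{B_2=\rho\}$, a closed subset of $(0,X_0]$. That length is less than $X_0$, which is a contradiction.

Hence $B_2(0)=\rho$ and $B_1=B_2$. Differentiating gives $\delta_1=\delta_2$, and (III.3) at $X=0$ gives $I_1=I_2$. ∎

Some localisation of the incident wave is essential. The existence argument in Lemma 1 also runs backwards in $X$. If only $V\in H^3$ were required, every profile could therefore produce the same record.

### C. Stability

**Theorem 3.** *Let $\delta_1,\delta_2\ge\delta_0>0$ on an interval $(0,\ell)$, and let both incident waves be admissible. Fix $0<b\le a$ and put $\eta=\|T_1-T_2\|_b$.*

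*(i) In terms of the recorded displacement,*

$$
\|B_1-B_2\|_{L^1}\le C\big(\|U_1-U_2\|_b+\|T_1-T_2\|\big).
$$

*(ii) In terms of the recorded strain alone, $\|B_1-B_2\|_{L^1}\le C\eta^{1/2}$.*

*(iii) Suppose also that both profiles are sharp with bond strength $\delta_0$, and that every bonded or delaminated section has length at least $\ell$. There is $\eta_0>0$, depending on the same parameters as $C$, such that for $\eta\le\eta_0$ the profiles have the same number of interfaces $Y_i^{(1)}$, $Y_i^{(2)}$, and*

$$
\max_i\big|Y_i^{(1)}-Y_i^{(2)}\big|+\|I_1-I_2\|\le C\eta. \tag{IV.5}
$$

*Proof.* We first show that

$$
\|B_1-B_2\|_{L^1}\le C\,d(\rho). \tag{IV.6}
$$

Let $\rho=B_1(0)$, and let $y$ be the first point at which $B_2(y)=\rho$. Since $\delta_1\ge\delta_0$ on $(0,\ell)$,

$$
d(\rho)\ge\int_0^y(\rho-B_1)\,dX\ge\tfrac12\delta_0\min(y,\ell)^2\ge\frac{\delta_0\ell^2}{2L^2}\,y^2.
$$

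On the other hand,

$$
\|B_1-B_2\|_{L^1}\le d(\rho)+\int_0^y(B_2-\rho)\,dX\le d(\rho)+\tfrac12My^2.
$$

These two inequalities give (IV.6).

*Part (i).* Combine (IV.4) and (IV.6) with (III.7) and $|E_1-E_2|\le C\|T_1-T_2\|$.

*Part (ii).* Since $\tilde T=-p\tilde U$, formula (III.8) gives $\int_0^r\mathcal HU=-\mathcal HT(r)$. By (III.7),

$$
F(r):=\int_0^r(\Phi_1-\Phi_2)\,ds\qquad\text{satisfies}\qquad\|F\|_{L^1(0,\rho)}\le C\eta. \tag{IV.7}
$$

By Theorem 1, $F'=\Phi_1-\Phi_2$ has total variation at most $C$ on $(0,\rho)$. Let $0<h\le\rho/2$. Compare $F'$ with the difference quotient of $F$ of step $h$, taken forwards on $(0,\rho/2)$ and backwards on $(\rho/2,\rho)$. This gives

$$
\|\Phi_1-\Phi_2\|_{L^1(0,\rho)}\le\frac4h\|F\|_{L^1(0,\rho)}+Ch.
$$

We have $\rho\ge\delta_0\ell$ and $\eta\le C$, so we may take $h$ to be a small fixed multiple of $\eta^{1/2}$. The claim then follows from (IV.4) and (IV.6).

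*Part (iii).* We begin by pairing the interfaces. The function $B_1-B_2$ is $M$-Lipschitz and vanishes at $L$. Therefore

$$
\|B_1-B_2\|_\infty^2\le2M\|B_1-B_2\|_{L^1}\le C\eta^{1/2}.
$$

If an interface of one profile had no interface of the other within $\ell/4$, then $B_1-B_2$ would change by $\delta_0\ell/4$ on one side of it. This is impossible for small $\eta$. The interfaces thus pair off in order.

Both profiles begin with a bonded section, so they agree outside the intervals between paired interfaces. On the gaps between these intervals, each of length at least $\ell/2$, the function $B_1-B_2$ is constant. Across the $i$-th interval it changes by $\pm\delta_0(Y_i^{(1)}-Y_i^{(2)})$. It follows that

$$
\max_i\big|Y_i^{(1)}-Y_i^{(2)}\big|+\|B_1-B_2\|_\infty\le C\|B_1-B_2\|_{L^1}.
$$

In view of (IV.6), and of (III.3) at $X=0$, it remains to prove that $d(\rho)\le C\eta$.

Let $\sigma(r)=\int_0^r(\tau_1-\tau_2)\,ds$. Integrating (IV.3) gives

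$$
|\sigma(r)|\le|F(r)|+C\eta+C\int_0^rd(s)\,ds. \tag{IV.8}
$$

On $[0,\rho)$, each $\tau_j$ is $r/\delta_0$ plus a step function. Hence $\sigma$ is piecewise linear, with at most $2L/\ell$ corners, located at the values that $B_1$ and $B_2$ take on delaminations.

The corners from any one profile are at least $\delta_0\ell$ apart, and the non-zero ones are at least $\delta_0\ell$. For small $\eta$, all corners lie at or below $\rho-\delta_0\ell/2$. Call $0$, $\rho$ and the corners *nodes*. An open interval of length $\delta_0\ell$ centred at a corner of one profile contains at most one corner of the other. Every non-zero node is therefore an end of an interval in $[0,\rho]$, of length $\delta_0\ell/2$, on which $\sigma$ is linear.

Fix $0<h\le\min(1,\delta_0\ell/2)$. A linear function $g$ satisfies $g(0)=h^{-1}\int_0^h(4-6s/h)g(s)\,ds$. So, if $r$ is an end of an interval $J$ of length $h$ on which $\sigma$ is linear,

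$$
|\sigma(r)|\le\frac4h\int_J|\sigma|.
$$

Any other $r\in(0,\rho]$ lies between two adjacent nodes, each within $h$ of $r$. In that case $|\sigma(r)|$ is at most the larger of the values of $|\sigma|$ at these nodes, and we apply the same bound there or use $\sigma(0)=0$. In either case $J\subset[0,\min(r+2h,\rho)]$. From (IV.7) and (IV.8) we obtain

$$
|\sigma(r)|\le C\Big(\frac\eta h+h\,d(\rho)+\int_0^rd(s)\,ds\Big),\qquad 0\le r\le\rho.
$$

Because the number of corners is bounded, $d(r)=\int_0^r|\sigma'|\le C\sup_{[0,r]}|\sigma|$. Thus $d(r)$ obeys the same inequality with a larger constant. Gronwall's inequality gives

$$
d(\rho)\le C_1\big(\eta/h+h\,d(\rho)\big),
$$

with $C_1$ independent of $h$. Choosing $h$ so that $C_1h\le1/2$ completes the proof. ∎

Conversely, (III.4) bounds $\|T_1-T_2\|$ by a constant times the left side of (IV.5). The estimate in (iii) is therefore two-sided, apart from the arbitrarily weak weight $e^{b\xi}$.

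### D. Finite and noisy records

A sensor records for a limited time, and its noise carries no exponential weight.

**Corollary 1.** *Under the general hypotheses of Theorem 3, suppose that $\|T_1-T_2\|_{L^2(-W,W)}\le\mu$. Put $\omega=\mu+W^{-1/2}$. For every $0<\theta<1$,*

$$
\|B_1-B_2\|_{L^1}\le C\omega^{\theta/2}.
$$

*In the setting of part (iii), for small $\omega$ the numbers of interfaces agree and*

$$
\max_i\big|Y_i^{(1)}-Y_i^{(2)}\big|+\|I_1-I_2\|\le C\omega^{\theta}.
$$

*Proof.* Let $g=T_1-T_2$. The bound $\||\xi|^{1/2}g\|\le C$ from Lemma 1 gives $\|g\|\le C\omega$. With $b=a(1-\theta)$, Hölder's inequality gives

$$
\|e^{b\xi}g\|\le\|g\|^\theta\|e^{a\xi}g\|^{1-\theta}.
$$

Since $\|g\|$ and $\|e^{a\xi}g\|$ are bounded, $\|g\|_b\le C\omega^\theta$. Now apply Theorem 3. ∎

Suppose that the true signal and a fitted signal both lie within $\mu/2$ of the measurement on the window. Provided that the fitted profile and incident wave satisfy the same hypotheses, they are accurate to the rates above. By (III.4), the exponent for the interfaces cannot be raised above $1$.

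## V. CONCLUSIONS

We have shown that, in the Ostrovsky–KdV model of a softly bonded bi-layer, one transmitted wave determines the bonding profile and the wave that was sent in. Delaminations appear as jumps of the explicit transform (III.9), and their ends depend Lipschitz-continuously on the record in the norm $\|\cdot\|_b$.

Compared with the fan method of [7], we use a full time record in place of two phase shifts. In return, no second layer, reversed experiment, calibrated source or table of simulations is required. The possibility of several candidates is excluded, and multiple or partial delaminations are covered.

The theorems concern the leading-order model (II.1) and incident waves of zero mass. That model loses accuracy at frequencies of order $\sqrt\epsilon$, so exact jumps should not be expected in the full cRB system. Corollary 1 converts a discrepancy on a finite window into an error in the reconstruction, but we have not estimated that discrepancy for the cRB equations. Nor have we evaluated the stability constants, which must deteriorate as the amplitude tends to zero. No simulations or experiments are reported here. Applying (III.9) to direct cRB computations is the natural next step towards measuring the resolution available in practice.
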